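# Locally testable lattices with constant rate, distance and locality, and a threshold at p = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran, Cheraghchi, Gandikota and Grigorescu asked whether an asymptotically good family of lattices can be tested in $\ell_p$ distance with a constant number of queries. If the input is unrestricted, the answer is no for a trivial reason. We therefore assume that the input has bounded $r$-th moment, where $r=2$ is the usual power constraint. For every finite $r$, we prove that such a family exists if and only if $p<\min(2,r)$.

For $p<2$ our lattices are explicit, the tester also handles $r=\infty$, and its query complexity is optimal up to a constant factor. For inputs of bounded amplitude we also obtain full-rank testable lattices whose covering radius is within a constant factor of their minimum distance. The lower bounds for $p\ge2$ apply to every good lattice and every adaptive two-sided tester. For $p\ge 2$ and inputs of polylogarithmic amplitude, the optimal query complexity is $n^{1-2/p+o(1)}$.

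## 1. Introduction

### 1.1 The question

For $x\in\mathbb R^n$, write $|x|_p$ for the $\ell_p$ norm, $|x|_0$ for the Hamming weight, and $\|x\|_p=n^{-1/p}|x|_p$ for the normalized norm. Put $\operatorname{dist}_p(t,L)=\min_{v\in L}\|t-v\|_p$. The vector $x_S$ agrees with $x$ on $S$ and is zero elsewhere. Logarithms are base 2, and $1\le p<\infty$ throughout.

A lattice $L\subseteq\mathbb Z^n$ is **$(R,\delta)$-good for $\ell_p$** if every nonzero $v\in L$ has $\|v\|_p\ge\delta$, and at least $2^{Rn}$ points of $L$ have $\|v\|_p\le1$. A family is *asymptotically good* if $R,\delta>0$ are independent of $n$. This definition is from [CCGG], whose main question is the following.

> **Question 1 of [CCGG].** Is there an asymptotically good family of lattices that can be tested for membership with a constant number of queries?

That paper closes with a variant in which the ratio of minimum distance to covering radius must also be constant.

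**Definition.** A **$(p,r,B,\varepsilon)$-tester** for $L$ is a randomized, possibly adaptive algorithm that queries coordinates of $t\in\mathbb R^n$. With probability at least $2/3$, it must

- accept if $t\in L$;
- reject if $\operatorname{dist}_p(t,L)\ge\varepsilon$ and $\|t\|_r\le B$.

We assume $\varepsilon\le B$. This is the definition of [CCGG], except for the condition $\|t\|_r\le B$. The case $r=2$ is the power constraint in their motivating application to communication. The case $r=\infty$ is the bounded-range setting of $L_p$-testing [BRY]. The next observation shows that some such condition is necessary. For $r>p$, put
$$\beta(p,r)=(1/p-1/r)^{-1}.$$

**Proposition 0.** *Let $L$ have normalized $\ell_p$ minimum distance at least $2\varepsilon$. If $r\le p$, or if the input is unrestricted, a tester needs at least $n/3$ queries. If $r>p$, it needs at least $\frac16\min\{n,(B/\varepsilon)^{\beta(p,r)}\}$ queries.*

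*Proof.* Let $S$ be a uniformly random set of $s$ coordinates, and let $t=\varepsilon(n/s)^{1/p}\mathbf 1_S$. Then $\operatorname{dist}_p(t,L)=\varepsilon$ and $\|t\|_r=\varepsilon(n/s)^{1/p-1/r}$. On input $0$, a $q$-query tester meets $S$ with probability at most $qs/n$. Hence $q\ge n/(3s)$ whenever $\|t\|_r\le B$. Take $s=1$ in the first case and $s=\lceil n(\varepsilon/B)^{\beta(p,r)}\rceil$ in the second. ∎

### 1.2 Results

**Theorem 1 (good locally testable lattices).** *Fix $p\in[1,2)$ and $R\in(0,1)$. There are constants $\delta,C>0$ and an infinite, polynomial-time constructible family of $\{0,\pm1\}$-matrices $H$, with at most $C$ nonzero entries per row and column, such that $L=\{x\in\mathbb Z^n:Hx=0\}$ has the following properties.*

*(a) Nonzero points of $L$ have Hamming weight at least $\delta n$, and $|L\cap\{0,\pm1\}^n|\ge2^{Rn}$. In particular, $L$ is $(R,\delta)$-good in every $\ell_{p'}$ norm.*

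*(b) A non-adaptive $C$-query test always accepts points of $L$, and rejects every $t\in\mathbb R^n$ with probability at least $\min_{v\in L}|t-v|_0/(Cn)$.*

*(c) For all $r\in(p,\infty]$ and all $B,\varepsilon$, repeating this test gives a $(p,r,B,\varepsilon)$-tester with $O_{p,r,R}\big((B/\varepsilon)^{\beta(p,r)}\big)$ queries.*

*(d) For every $t\in\mathbb R^n$, the quantity $\Phi(t)=\operatorname{dist}_p(t,\mathbb Z^n)+n^{-1/p}|Ht|_p$ satisfies*
$$C^{-1}\min\{1,\operatorname{dist}_p(t,L)\}\le\Phi(t)\le C\operatorname{dist}_p(t,L).$$

Part (c) matches Proposition 0. For $\ell_1$, the norm used by the code-formula testers of [CCGG], it gives $O(B/\varepsilon)$ queries under an amplitude constraint and $O((B/\varepsilon)^2)$ under a power constraint.

The next theorem answers the covering-radius variant for inputs of bounded amplitude.

**Theorem 2 (full rank).** *Fix $p\in[1,2)$, $R\in(0,1)$ and $B\ge1$. There is an infinite family of full-rank lattices $L^+\subseteq\mathbb Z^n$ with these properties:*

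- *$L^+$ is $(R,\delta)$-good in every $\ell_{p'}$ norm.*
- *Every point of $\mathbb R^n$ is within $\ell_\infty$ distance $O_{p,R,B}(1)$ of $L^+$.*
- *For every $\varepsilon$, $L^+$ has a one-sided non-adaptive $(p,\infty,B,\varepsilon)$-tester with $O((B/\varepsilon)^p)$ queries.*

These lattices are within a constant factor of Minkowski's bound.

**Theorem 3 (upper bound for $p\ge2$).** *For every $R\in(0,1)$ there is an infinite family satisfying Theorem 1(a) which, for all $p\ge2$ and $r\in(2,\infty]$, has one-sided non-adaptive $(p,r,B,\varepsilon)$-testers with query complexity*
$$2^{O_{r,R}(\sqrt{\log n\log\log n})}\cdot\big(n^{1/2-1/p}B/\varepsilon\big)^{\beta(2,r)}.$$

**Theorem 4 (lower bound for $p\ge2$).** *Fix $p\ge2$, $R,\delta>0$ and $r<\infty$. There are constants $B,\varepsilon>0$ such that, for every lattice $L\subseteq\mathbb Z^n$ that is $(R,\delta)$-good for $\ell_p$, every $(p,r,B,\varepsilon)$-tester makes*

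- *$\Omega(n^{1-2/p}/\log n)$ queries if $p>2$;*
- *$\Omega(\log\log n/\log\log\log n)$ queries if $p=2$, and $\Omega(\log n)$ queries if it is also non-adaptive.*

*The same bounds hold for $r=\infty$ and $B=C\log n$, for a suitable constant $C$.*

**Corollary.** *Let $1\le p,r<\infty$. There is an asymptotically good family that has constant-query $(p,r,B,\varepsilon)$-testers for all constants $B,\varepsilon$ if and only if $p<\min(2,r)$.*

For $r=\infty$, small constant $\varepsilon$ and $C\log n\le B\le n^{o(1)}$, Theorems 3 and 4 show that the optimal query complexity for $p\ge2$ is $n^{1-2/p+o(1)}$.

### 1.3 Previous work and sources of ideas

**Lattice testing.** The testers of [CCGG] for code-formula lattices of height $m$ call code testers with proximity parameter as small as $\varepsilon/(m2^m)$. Goodness in $\ell_1$ forces $2^m=\Omega(n)$, so this gives no sublinear bound. Good locally testable codes over finite fields were later constructed by Dinur, Evra, Livne, Lubotzky and Mozes [DELLM] and by Panteleev and Kalachev [PK]. For such a binary code $\mathcal C$, the lattice $\mathcal C+2\mathbb Z^n$ is testable but contains vectors of length 2. Kaufman and Mass [KM] obtained lattices of good distance from high-dimensional expanders, leaving their density open. To my knowledge, no sublinear-query $\ell_p$-tester was known for a good family of lattices.

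**Real codes.** Guruswami, Manohar and Mosheiff found a threshold at $p=2$ for restricted isometry of sparse random matrices [GMM1]. They then ruled out sparse $\ell_2$-restricted isometries of constant rate and distance, which they interpret as real analogues of good locally testable codes [GMM2]. Those results concern the action of a matrix on sparse vectors. Theorem 1 must control inputs that are not known to be near the lattice. Theorem 4 must handle arbitrary lattices and testers, including tests based on congruences.

**Methods.** Section 3 adapts the square complex and local correction argument of [DELLM], and the tensor argument of Dinur, Sudan and Wigderson [DSW], to $\mathbb R$ and $\mathbb Z$. This bounds the number of corrected coordinates but not the size of the corrections. To bound their size we add a local restricted isometry, following the real expander codes of Guruswami, Lee and Razborov [GLR]; see also [BN].

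The lower bounds rest on a structural lemma: every good lattice admits randomized rounding, with exponential tails in each coordinate, on a subspace of linear dimension. Its proof uses reverse Minkowski theory [RS], the slicing theorem [KL] and dithered quantization [ZF]. See [LRR] for recent related work on log-concave measures and lattices. We then round projections of sparse vectors. Such projections also appear in [GMM2]. The use of communication complexity for testing lower bounds is due to Blais, Brody and Matulef [BBM].

## 2. The construction

Fix $R\in(0,1)$. Choose an integer $w$ with $21\log(w+1)/w\le(1-R)/2$, and set
$$\alpha=\frac1{1000w^2},\qquad \kappa=\frac{\alpha^2}{20w},\qquad \delta=\frac{\alpha^3}2.$$
Let $\Delta$ be sufficiently large in terms of $R$, and of $p$ when $p<2$. Put $\lambda=\Delta^{-1/3}$.

### 2.1 Two local matrices

**Lemma 5.** *There is a $0/1$ matrix $H_0$ with $\Delta$ columns and $5\lceil\Delta/w\rceil$ rows, having five ones per column and at most $w$ per row, with the following property. For every set $T$ of at most $\alpha\Delta$ columns, at least $|T|$ rows meet $T$ exactly once.*

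*Proof.* Take five independent random orderings of $[\Delta]$ and cut each into $\lceil\Delta/w\rceil$ blocks of size at most $w$. The blocks are the rows.

Fix $T$ of size $k\le\alpha\Delta$ and reveal the $5k$ positions of its elements one at a time. Each lands in an already occupied block with conditional probability at most $2kw/\Delta$. So the probability that some $T$ meets fewer than $3|T|$ blocks is at most
$$\sum_{1\le k\le\alpha\Delta}(e\Delta/k)^k\,2^{5k}(2kw/\Delta)^{2k}\le\sum_{k\ge1}(128ew^2\alpha)^k<1.$$
If $T$ meets at least $3k$ blocks, $u$ of them exactly once, then $5k\ge u+2(3k-u)$. Thus $u\ge k$. ∎

Consequently, over any abelian group, a nonzero solution of $H_0x=0$ has weight greater than $\alpha\Delta$.

Put $m=\lfloor\Delta/\log^2\Delta\rfloor$ and $s=\lfloor\Delta/\log^3\Delta\rfloor$. The standard restricted isometry theorem [BDDW] says that if $m\ge Cs\log(e\Delta/s)$, for an absolute constant $C$, then some $M\in\{\pm1\}^{m\times\Delta}$ satisfies
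$$\tfrac12\sqrt m\,|f|_2\le|Mf|_2\le2\sqrt m\,|f|_2\quad\text{whenever }|f|_0\le s.$$
Fix such an $M$. Let $f\in\mathbb R^\Delta$ be arbitrary and let $|T|\le s$. Splitting $f_{T^c}$ into $\lceil\Delta/s\rceil$ sparse pieces gives
$$|f_T|_2\le\frac2{\sqrt m}|Mf|_2+4\sqrt{\lceil\Delta/s\rceil}\,|f_{T^c}|_2\le|Mf|_2+(\log^2\Delta)\,|f_{T^c}|_2.\tag{1}$$

Define the real subspaces $C_0=\ker H_0$ and $C_1=C_0\cap\ker M$. Let $\mathcal T$ be the space of $\Delta\times\Delta$ matrices with rows in $C_1$ and columns in $C_0$.

### 2.2 The lattice

Let $G$ be a finite group with a symmetric list of generators $g_1,\dots,g_\Delta$. Assume that all nontrivial normalized eigenvalues of the Cayley graph have absolute value at most $\lambda$. Inversion identifies the left and right Cayley graphs, so the bound holds for both.

The *coordinates* are the triples $(h,i,j)\in G\times[\Delta]^2$, so $n=|G|\Delta^2$. The *vertices* are the elements of $G\times\{0,1\}^2$. The coordinate $(h,i,j)$ is incident to the four vertices
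$$(g_i^{\mu}hg_j^{\nu};\mu,\nu),\qquad \mu,\nu\in\{0,1\}.$$
Each vertex $u$ is incident to exactly one coordinate with each label $(i,j)$. Thus a vector $x$ has a local view $x|_u$, which is a $\Delta\times\Delta$ matrix.

Row $i$ at $(h;0,\nu)$ consists of the same coordinates, in the same order, as row $i$ at $(g_ih;1,\nu)$. Likewise, column $j$ at $(h;\mu,0)$ is column $j$ at $(hg_j;\mu,1)$. Call these shared rows and columns *lines*. There are $4n/\Delta$ lines, and each coordinate lies in two rows and two columns.

Let $H$ apply $H_0$ to every line and $M$ to every row. Define
$$L=\{x\in\mathbb Z^n:Hx=0\}.$$
A line is *bad* for $t\in\mathbb R^n$ if it contains a non-integer entry or violates one of its equations.

> **Line test.** Read a uniformly random line, and reject if it is bad.

We use two kinds of graphs.

**The graph $Y$.** Regard each line as an edge between the two vertices that share it. This gives a $2\Delta$-regular multigraph $Y$. Its averaging operator $\mathcal A$ preserves the space of functions that are constant on each of the four copies of $G$. On the orthogonal complement it has norm at most $\lambda$. By Cauchy–Schwarz,
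$$\langle f,\mathcal Af\rangle\le\big(\lambda+|f|_0/|G|\big)|f|_2^2.\tag{2}$$

**The graphs $\Gamma_i$.** The vertices of $\Gamma_i$ are the $2|G|$ rows with index $i$. Its edges are the coordinates $(h,i,j)$, each joining the two rows that contain it. This is the bipartite double cover of the right Cayley graph. By the expander mixing lemma, the number of edges spanned by a vertex set $U$ is at most
$$\frac{\Delta|U|}2\Big(\lambda+\frac{|U|}{2|G|}\Big).\tag{3}$$
In particular, it is at most $\lambda\Delta|U|$ when $|U|\le2\lambda|G|$.

**Lemma 6 (rate and distance).** *We have $|L\cap\{0,\pm1\}^n|\ge2^{Rn}$. Over any abelian group, a nonzero vector that satisfies $H_0$ on every line has weight at least $\delta n$.*

*Proof.* As $x$ ranges over $\{0,1\}^n$, the number of values of $Hx$ is at most
$$(w+1)^{21n/w}(2\Delta+1)^{2n/\log^2\Delta}\le2^{(1-R)n}.$$
Some fibre therefore has at least $2^{Rn}$ elements. Subtracting one of them from all of them proves the first claim.

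For the second claim, a nonzero column has more than $\alpha\Delta$ nonzero entries. So the support meets $\Gamma_i$ for more than $\alpha\Delta$ indices $i$. In each such $\Gamma_i$, the support is a subgraph of minimum degree greater than $\alpha\Delta$. By (3), this subgraph has at least $2(\alpha-\lambda)|G|\ge\alpha|G|$ vertices, and hence at least $\alpha^2\Delta|G|/2$ edges. Summing over $i$ gives weight at least $\alpha^3n/2$. ∎

## 3. Soundness in Hamming distance

**Lemma 7.** *Let $U$ have all rows in $C_1$, let $W$ have all columns in $C_0$, and suppose they differ in $d$ entries. Then some $X\in\mathcal T$ satisfies*
$$\#\{\text{rows where }X\ne U\}+\#\{\text{columns where }X\ne W\}\le\frac d{\kappa\Delta}.$$

*Proof.* If $d>\alpha^2\Delta^2/(10w)$, the right side exceeds $2\Delta$ and $X=0$ works. Assume otherwise, and put $E=U-W$.

Call a row of $E$ *heavy* if its weight exceeds $\alpha\Delta/w$. The number $h$ of heavy rows satisfies $h\le dw/(\alpha\Delta)\le\alpha\Delta/10$. View each check of $H_0$ as a set of row indices, and call it *clean* if it contains no heavy row. At most $5h$ checks are not clean.

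Let $c$ be a clean check. Since the columns of $W$ lie in $C_0$,
$$\sum_{i\in c}E_{i,\cdot}=\sum_{i\in c}U_{i,\cdot}\in C_1.$$
This vector has weight at most $\alpha\Delta$, so it is zero. Thus every column of $E$ satisfies every clean check.

Consider the real vectors of weight at most $\alpha\Delta$ that satisfy all clean checks. A check that meets the support of such a vector exactly once is not clean. By Lemma 5, the vector therefore has weight at most $5h\le\alpha\Delta/2$. It follows that these vectors form a subspace. A generic element of this subspace has support equal to the union $F$ of all their supports, so $|F|\le5h$.

Let $J$ be the set of columns of $E$ of weight greater than $\alpha\Delta$. Then $|J|\le d/(\alpha\Delta)\le\alpha\Delta$, and $U$ and $W$ have the same restriction $Z$ to $F^c\times J^c$.

Restriction to $J^c$ is injective on $C_1$, and restriction to $F^c$ is injective on $C_0$. Choose linear left inverses $\phi_1:\mathbb R^{J^c}\to C_1$ and $\phi_0:\mathbb R^{F^c}\to C_0$, and put $X=(\phi_0\otimes\phi_1)Z\in\mathcal T$.

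Applying $\phi_1$ to the rows of $Z$ recovers the rows of $U$ indexed by $F^c$. The columns of the resulting matrix are linear combinations of columns of $Z$. They are therefore restrictions of words of $C_0$, and $\phi_0$ extends them. Hence $X$ agrees with $U$ on all rows outside $F$. Symmetrically, $X$ agrees with $W$ on all columns outside $J$. Finally, $|F|+|J|\le6wd/(\alpha\Delta)\le d/(\kappa\Delta)$. ∎

**Lemma 8.** *If $t\in\mathbb R^n$ has $b\le n/\Delta^7$ bad lines, then some $v\in L$ satisfies $|t-v|_0\le5\Delta^3b\le\lambda|G|$.*

*Proof.* Call a vertex bad if one of its lines is bad. There are at most $2b$ bad vertices. Assign to each vertex $u$ a matrix $X_u\in\mathcal T$, namely $0$ if $u$ is bad and $t|_u$ otherwise.

A line is *disputed* if its two vertices assign it different values. Initially at most $4\Delta b$ lines are disputed. As long as it is possible, change a single $X_u$ within $\mathcal T$ so as to decrease the number of disputes. This process stops after at most $4\Delta b$ changes. Let $D(u)$ be the final number of disputed lines at $u$.

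Fix $u$. Let $u_i$ be its neighbour across row $i$, and $u^j$ its neighbour across column $j$. Let $U$ have as its $i$-th row the $i$-th row of $X_{u_i}$. Let $W$ have as its $j$-th column the $j$-th column of $X_{u^j}$. By local minimality and Lemma 7,
$$D(u)\le|U-W|_0/(\kappa\Delta).$$

Left and right multiplication commute, so the neighbour of $u_i$ across column $j$ is also the neighbour of $u^j$ across row $i$. If $U_{ij}\ne W_{ij}$, this common neighbour disagrees with $u_i$ or with $u^j$ at entry $(i,j)$. Thus column $j$ at $u_i$ or row $i$ at $u^j$ is disputed. Therefore
$$|U-W|_0\le\sum_iD(u_i)+\sum_jD(u^j)=2\Delta\,(\mathcal AD)(u).$$

We have shown that $\mathcal AD\ge(\kappa/2)D$ pointwise. If $D\ne0$, then (2) gives $|D|_0\ge(\kappa/2-\lambda)|G|\ge\kappa|G|/4$. But $|D|_0\le8\Delta b\le8|G|/\Delta^4$. So $D=0$.

The matrices $X_u$ are therefore the local views of a single $v\in\mathbb R^n$ with $Hv=0$. At most $5\Delta b$ vertices were bad or were changed. Outside their at most $5\Delta^3b$ coordinates, $v$ equals $t$ and is an integer.

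Now reduce $v$ modulo 1. The result is a vector over $\mathbb R/\mathbb Z$ that satisfies $H_0$ on every line and has weight at most $5\Delta^3b<\delta n$. By Lemma 6 it is zero. Hence $v\in L$. ∎

## 4. Bounding the size of the correction

**Lemma 9.** *Let $z\in\mathbb R^n$ have $|z|_0\le\lambda|G|$.*

*(i) If $p\in[1,2)$ and $\Delta$ is large in terms of $p$, then $|z|_p\le2\Delta|Hz|_p$.*

*(ii) $|z|_2\le(4\log^2\Delta)^{1+4\log n/\log\Delta}\,|Hz|_2$.*

*Proof of (i).* In each $\Gamma_i$, the support of $z$ touches at most $2\lambda|G|$ vertices. By (3), every subgraph of the support has a vertex of degree at most $2\lambda\Delta$. Repeatedly delete such a vertex and assign its remaining edges to it. This partitions the support of $z$ into sets $T_\rho$, one inside each row $\rho$, with $|T_\rho|\le2\lambda\Delta$.

Fix a row $\rho$ and put $f=z|_\rho$. Let $T$ index the $s$ entries of $f$ of largest absolute value. All other entries have absolute value at most $s^{-1/p}|f|_p$, so $|f_{T^c}|_2\le s^{1/2-1/p}|f|_p$. By (1),
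$$|f|_2\le|Mf|_p+2(\log^2\Delta)\,s^{1/2-1/p}|f|_p.$$
Hölder's inequality now gives
$$|f_{T_\rho}|_p\le(2\lambda\Delta)^{1/p-1/2}|f|_2\le\Delta|Mf|_p+2(\log^2\Delta)\Big(\frac{2\lambda\Delta}s\Big)^{1/p-1/2}|f|_p.$$
For large $\Delta$ we have $2\lambda\Delta/s\le\Delta^{-1/4}$. Since $p<2$, the coefficient of $|f|_p$ is then at most $1/4$.

Take the $\ell_p$ norm of this inequality over all rows. Each coordinate lies in two rows, so
$$|z|_p\le\Delta|Hz|_p+\tfrac14\,2^{1/p}|z|_p\le\Delta|Hz|_p+\tfrac12|z|_p.$$

*Proof of (ii).* Let $S_0$ be the support of $z$. Call a row *$k$-crowded* if it contains more than $s$ elements of $S_k$. Let $S_{k+1}$ consist of the elements of $S_k$ whose two rows are both $k$-crowded.

There are at most $2|S_k|/s$ such rows. Applying (3) in each $\Gamma_i$ gives
$$|S_{k+1}|\le(2\lambda\Delta/s)|S_k|\le\Delta^{-1/4}|S_k|.$$
Thus $S_k$ is empty for $k=\lfloor4\log n/\log\Delta\rfloor+1$.

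Put $y_k=|z_{S_k^c}|_2$. Apply (1) to every row that is not $k$-crowded, taking $T$ to be its intersection with $S_k$. These rows cover $S_k\setminus S_{k+1}$, so
$$|z_{S_k\setminus S_{k+1}}|_2\le|Hz|_2+\sqrt2\,(\log^2\Delta)\,y_k.$$
Hence $y_{k+1}\le|Hz|_2+3(\log^2\Delta)y_k$. Since $y_0=0$, induction gives $y_k\le(4\log^2\Delta)^k|Hz|_2$. ∎

## 5. Proofs of the upper bounds

Put $\bar p=\min(p,2)$, and let $A$ be the factor that Lemma 9 gives for $\ell_{\bar p}$. Suppose that $r>\bar p$, $\|t\|_r\le B$ and $\operatorname{dist}_p(t,L)\ge\varepsilon$. Let $t$ have $b$ bad lines. The line test rejects with probability $\eta=\Delta b/(4n)$.

If $b>n/\Delta^7$, then $\eta>1/(4\Delta^6)$. Otherwise take $v$ from Lemma 8. Since $H(t-v)=Ht$, Lemma 9 gives
$$|t-v|_p\le|t-v|_{\bar p}\le A|Ht|_{\bar p}.\tag{4}$$

Only bad lines contribute to $Ht$. Their union $Z$ has size at most $4\eta n$. Each line carries at most $\Delta$ equations, with coefficients in $\{0,\pm1\}$, and each coordinate lies in four lines. By Hölder's inequality,
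$$|Ht|_{\bar p}\le4\Delta|t_Z|_{\bar p}\le4\Delta(4\eta)^{1/\bar p-1/r}Bn^{1/\bar p}.$$
So in both cases
$$\eta\ge\frac14\min\Big\{\Delta^{-6},\ \Big(\frac{\varepsilon\,n^{1/p-1/\bar p}}{4A\Delta B}\Big)^{\beta(\bar p,r)}\Big\}.\tag{5}$$
If $\eta_0$ denotes the right side, then $\lceil2/\eta_0\rceil$ repetitions of the line test give a one-sided non-adaptive tester.

**Proof of Theorem 1.** Fix a large constant $\Delta$ such that $\Delta-1$ is a prime congruent to 1 modulo 4. Lubotzky, Phillips and Sarnak [LPS] give infinitely many explicit non-bipartite Cayley graphs of degree $\Delta$ whose nontrivial normalized eigenvalues are at most $2/\sqrt\Delta\le\lambda$ in absolute value. The matrices $H_0$ and $M$ have constant size and can be found by exhaustive search.

Part (a) is Lemma 6. Part (b) follows from Lemma 8 when $b\le n/\Delta^7$, and from $\eta>1/(4\Delta^6)$ otherwise. Part (c) follows from (5) with $A=2\Delta$.

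The upper bound in (d) holds because $H$ has bounded operator norm. For the lower bound, let $x$ be a nearest integer vector to $t$. Then $\|t-x\|_p\le\Phi(t)$ and $n^{-1/p}|Hx|_p=O(\Phi(t))$. If $x$ has at most $n/\Delta^7$ bad lines, (4) gives $\operatorname{dist}_p(x,L)=O(\Phi(t))$. Otherwise the integer vector $Hx$ has $\Omega(n)$ nonzero entries, so $\Phi(t)=\Omega(1)$. ∎

**Proof of Theorem 3.** Take $G=\mathbb F_2^k$ and $\Delta=2^{\lceil\sqrt{k\log k}\rceil}$, with independent uniformly random generators. By Hoeffding's inequality, the eigenvalue bound fails with probability at most $2^{k+1}e^{-\Delta^{1/3}/2}<1$. Both $\Delta$ and the factor $A$ from Lemma 9(ii) are $2^{O(\sqrt{\log n\log\log n})}$. Now apply Lemma 6 and (5). ∎

**Proof of Theorem 2.** Take $L$ from Theorem 1, with $n$ large. Choose an integer $P>\Delta B$ independent of $n$, and a prime $Q\in[16^n,2\cdot16^n]$. Choose a uniformly random vector $a$ over $\mathbb F_Q$, and define
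$$\varphi(x)=\langle a,Hx\rangle\bmod Q,\qquad L^+=\{x\in\mathbb Z^n:\ Hx\equiv0\pmod P,\ \varphi(x)=0\}.$$
This lattice has full rank and contains $L$.

*Testing.* Run the line test, but check the equations modulo $P$. This test always accepts points of $L^+$. On $[-B,B]^n$ it coincides with the original test, because each equation evaluates to a number of absolute value at most $\Delta B<P$. An input that is far from $L^+$ is also far from $L$, so Theorem 1(c) gives soundness.

*Distance.* At most $8^n$ integer vectors have $\|x\|_1\le1$. Each of them that lies outside $L$ has $Hx\not\equiv0\pmod Q$, so it satisfies $\varphi(x)=0$ with probability $1/Q$. With probability at least $1-2^{-n}$, none of these lies in $L^+$. Then every nonzero $x\in L^+$ has $\|x\|_1\ge\delta$.

*Covering.* Fix a set $J$ of $\lceil\delta n\rceil-1$ coordinates. Let $\mathcal Y$ consist of the vectors supported on $J$ with entries in $P\cdot\{0,\dots,T-1\}$. Choose the constant $T$ so that $|\mathcal Y|\ge100Q$.

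For distinct $y,y'\in\mathcal Y$, Lemma 6 gives $H(y-y')\ne0$, and the entries of this vector are smaller than $Q$ in absolute value. So $\varphi(y)=\varphi(y')$ with probability $1/Q$. Let $N_c=|\mathcal Y\cap\varphi^{-1}(c)|$. The variable $\sum_cN_c^2-|\mathcal Y|^2/Q$ is nonnegative and has mean at most $|\mathcal Y|$. By Markov's inequality, $\sum_cN_c^2<2|\mathcal Y|^2/Q$ with probability at least $0.99$. In that case Cauchy–Schwarz gives $|\varphi(\mathcal Y)|>Q/2$, and hence $\varphi(\mathcal Y)+\varphi(\mathcal Y)=\mathbb F_Q$.

Fix $a$ for which both the distance and covering events hold. Given $t\in\mathbb R^n$, round it to $x\in P\mathbb Z^n$, and choose $y,y'\in\mathcal Y$ with $\varphi(x-y-y')=0$. Then $x-y-y'$ lies in $L^+$ and is within $\ell_\infty$ distance $P+2PT$ of $t$. ∎

## 6. A rounding lemma for arbitrary good lattices

From now on, constants may depend on $R,\delta,p,r$, but not on $n$ or $L$. Call a random vector $\xi$ **light** if there is a constant $C$ such that
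$$\Pr[|\xi_j|>\tau]\le Ce^{-\tau/C}\quad\text{for all }j\text{ and all }\tau\ge0.$$
No independence is assumed. A sum of boundedly many light vectors is light. If $\xi$ is light and $r<\infty$, then Markov's inequality and a union bound show that, with probability at least $0.99$,
$$\|\xi\|_r=O(1)\quad\text{and}\quad\|\xi\|_\infty=O(\log n).\tag{6}$$

**Lemma 10.** *Suppose that $L\subseteq\mathbb Z^n$ has at least $2^{Rn}$ points with $\|v\|_2\le1$. Then there is a subspace $W$ of dimension at least $\gamma n$, where $\gamma=\gamma(R)>0$, with the following property. For every $y\in W$ there is a random point $[y]\in L$ such that $[y]-y$ is light, with a constant depending only on $R$.*

We use the following known facts. A lattice is *stable* if it has determinant 1 and all its sublattices have determinant at least 1. The quotient by a primitive sublattice is identified with the projection orthogonal to that sublattice. Write $\operatorname{cov}(\Lambda)$ for the unnormalized Euclidean covering radius of $\Lambda$ within its span, and put $\rho_T(\Lambda)=\sum_{v\in\Lambda}e^{-\pi|v|_2^2/T^2}$.

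- **(F1)** Every lattice has a canonical filtration $0=\Lambda_0\subset\dots\subset\Lambda_a=\Lambda$ by primitive sublattices, in which $\Lambda_i/\Lambda_{i-1}$ is $s_i$ times a stable lattice and $s_1<\dots<s_a$. We call the $s_i$ the *slopes*, each counted with multiplicity equal to the rank of its quotient. If all slopes are at most $T$, every quotient of $\Lambda$ of rank $m$ has determinant at most $T^m$. See [RS, §2].
- **(F2)** For primitive $\Lambda'\subseteq\Lambda$, we have $\operatorname{cov}(\Lambda)^2\le\operatorname{cov}(\Lambda')^2+\operatorname{cov}(\Lambda/\Lambda')^2$ and $\rho_T(\Lambda)\le\rho_T(\Lambda')\rho_T(\Lambda/\Lambda')$. See [RS].
- **(F3)** A stable lattice of rank $k$ has covering radius at most $c_0\sqrt k$, for an absolute constant $c_0$. This is [RS, Theorem 6.7] combined with the slicing theorem [KL]. It is stated in this form in [RR, Lemma 72].

Let $\Lambda$ be stable of rank $k$. Its Voronoi cell $\mathcal V$ is symmetric and has volume 1. As in [RS], (F3) gives
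$$1=\sum_{v\in\Lambda}\int_{\mathcal V}e^{-\pi|v+y|_2^2}\,dy\ge\rho_1(\Lambda)\,e^{-\pi c_0^2k}.\tag{7}$$

We also need an elementary count. Since $\sum_{z\in\mathbb Z}e^{-\pi z^2/\sigma^2}\le1+\sigma$, for all $a,\sigma>0$ we have
$$\#\{x\in\mathbb Z^k:|x|_2\le a\}\le e^{\pi a^2/\sigma^2}(1+\sigma)^k.\tag{8}$$

*Proof of Lemma 10.*

**Step 1: a sublattice of linear rank with bounded slopes.** Apply (8) with $a=2\sqrt n/P$ and $\sigma=P^{-1/2}$. For a large integer $P=P(R)$, it shows that each residue class modulo $P$ contains at most $2^{Rn/2}$ integer points of length at most $\sqrt n$. So $L$ contains a set $X$ of at least $2^{Rn/2}$ such points with distinct residues.

The sums $\sum_{j=0}^{J-1}P^jx_j$ with $x_j\in X$ are distinct, since the digits $x_j$ can be recovered successively modulo $P$. Putting $T=P^J$, we get at least $2^{JRn/2}$ points of $L$ of length at most $T\sqrt n$.

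Let $\Lambda$ be the largest member of the canonical filtration of $L$ whose slopes are all at most $T$. Let $W$ be its span and $k=\dim W$. By (F2) and (7), $\rho_T(L/\Lambda)\le e^{\pi c_0^2n}$. So the points just constructed lie in at most $e^{\pi(1+c_0^2)n}$ translates of $W$.

Each translate projects injectively onto some set of $k$ coordinates. By (8), it contains at most $e^{\pi n}(1+T)^k$ of the points. Hence
$$2^{JRn/2}\le e^{\pi(2+c_0^2)n}(1+T)^k.$$
Choose the constant $J$ so that $2^{JR/2}\ge2e^{\pi(2+c_0^2)}$. Then $k\ge\gamma n$ with $\gamma=1/\log(1+T)$.

**Step 2: weighted covering radii.** Let $D=\operatorname{diag}(d_1,\dots,d_n)$ have positive entries, and let $d_1^*\ge d_2^*\ge\cdots$ be their decreasing rearrangement. Let $\sigma_1\ge\dots\ge\sigma_k$ be the slopes of $D^{1/2}\Lambda$. We claim that
$$\prod_{i\le m}\sigma_i^2\le\prod_{i\le m}T^2d_i^*\qquad(0\le m\le k).\tag{9}$$

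Suppose first that $m=k$ or $\sigma_m>\sigma_{m+1}$. Then $\sigma_1\cdots\sigma_m$ is the determinant of a rank-$m$ quotient $D^{1/2}\Lambda/D^{1/2}\Lambda'$. This quotient is the image of $\Lambda/\Lambda'$ under $D^{1/2}$ followed by an orthogonal projection. That map multiplies $m$-dimensional volumes by at most $(d_1^*\cdots d_m^*)^{1/2}$. By (F1), $\det(\Lambda/\Lambda')\le T^m$. This proves (9) for these $m$.

The case $m=0$ is trivial. Between consecutive values of $m$ treated so far, the logarithm of the left side of (9) is linear and that of the right side is concave. So (9) holds for all $m$.

Weak log-majorization implies weak majorization, so $\sum_i\sigma_i^2\le T^2\sum_jd_j$. By (F2) and (F3),
$$\operatorname{cov}(D^{1/2}\Lambda)^2\le c_1\sum_jd_j,\qquad c_1=c_0^2T^2.\tag{10}$$

**Step 3: balancing the coordinates.** For $y$ uniform on $W/\Lambda$, define
$$f(d)=\mathbb E_y\min_{v\in\Lambda}\sum_jd_j(y_j-v_j)^2.$$
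Let $\mathcal V_d\subset W$ be the Voronoi cell of $\Lambda$ for this weighted norm. It is a symmetric convex fundamental domain.

For fixed positive $d$ and almost every $y$, the minimizing $v$ is unique and locally constant in $d$. Dominated convergence therefore gives $\partial f/\partial d_j=\mathbb E\,U_j^2$, where $U$ is uniform on $\mathcal V_d$.

By (10), the continuous function $f(d)-2c_1\sum_jd_j+\sum_j\ln d_j$ attains its maximum in the open positive orthant. At a maximizer,
$$\mathbb E\,U_j^2=2c_1-1/d_j\le2c_1\quad\text{for every }j.$$
Fix this $d$. Each $U_j$ is log-concave, being a marginal of the uniform measure on a convex body. By Borell's lemma, a log-concave variable with bounded second moment has exponential tails. So $U$ is light.

**Step 4: rounding.** Given $y\in W$, let $[y]$ be the almost surely unique point of $\Lambda$ such that $U'=y+U-[y]$ lies in $\mathcal V_d$. Translation preserves the uniform measure on $W/\Lambda$, so $U'$ is also uniform on $\mathcal V_d$. Hence $[y]-y=U-U'$ is light. ∎

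## 7. Proof of Theorem 4

Normalized norms increase with the exponent. So we may assume $r\ge2$, and Lemma 10 applies because $p\ge2$. Let $\Pi$ be the orthogonal projection onto $W$. Then
$$\operatorname{tr}\Pi\ge\gamma n,\qquad\sum_i\Pi_{ji}^2=\Pi_{jj}\le1.$$

We use the following observation in both cases.

$(\ast)$ *Suppose that $v\in L$ and $t$ agree outside a set $S$, that $\|t\|_r\le B$, and that $\varepsilon\le\|t-v\|_p\le\delta/2$. Then the tester, run on either $v$ or $t$, queries $S$ with probability at least $1/3$.*

Indeed, $v$ is a nearest lattice point to $t$, so the tester must distinguish the two inputs. With the same coins, the two runs coincide until a coordinate of $S$ is queried.

### 7.1 The case p > 2

In the Gap-$\ell_\infty$ problem, Alice and Bob hold $a,b\in\{0,\dots,K\}^m$. They are promised one of two cases:

- *No spike:* $|a_i-b_i|\le1$ for all $i$.
- *Spike:* $|a_i-b_i|=K$ for exactly one $i$, and all other differences are at most 1.

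Deciding which case holds with small constant error requires $\Omega(m/K^2)$ bits of randomized communication [BJKS]. See [PW] for this formulation.

Let $I=\{i:\Pi_{ii}\ge\gamma/2\}$. The trace bound gives $|I|\ge\gamma n/2$. Put $K=\lfloor\delta n^{1/p}/2\rfloor$. Index the players' inputs by $I$ and pad them with zeros.

Using public coins, the players choose a diagonal matrix $\Sigma$ of independent random signs. Alice computes $[\Pi\Sigma a]$ and Bob computes $[\Pi\Sigma b]$. They simulate the tester on the lattice point
$$v=[\Pi\Sigma a]-[\Pi\Sigma b].$$
With probability $1-o(1)$, all entries of both vectors are integers of absolute value at most $2n$. Otherwise the players abort. So each query costs $O(\log n)$ bits.

Write $v=u+\xi$, where $u=0$ if there is no spike, and $u=\pm K\Pi e_i$ is the contribution of the spike if it is at $i$. The vector $\xi$ consists of two rounding errors and a term $\Pi\Sigma z$ with $z\in\{0,\pm1\}^n$. It is light by Lemma 10 and Hoeffding's inequality. Choose $\tau=O(\log n)$ so that (6) holds, with $\|\xi\|_\infty\le\tau$, with probability at least $0.99$.

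The players answer "spike" if the tester ever reads an entry with $|v_j|>\tau$. If there is no spike, this happens with probability at most $0.01$.

Suppose there is a spike at $i$ and (6) holds. Put
$$S=\{j:|u_j|>2\tau\},\qquad t=v-u_S=\xi+u_{S^c}.$$
We have $|u|_2\le K$ and $|u_i|\ge\gamma K/2>2\tau$. Thus, for large $n$,
$$\gamma\delta/5\le\|t-v\|_p\le\delta/2.$$
Moreover $\|t\|_\infty\le3\tau$. For finite $r$ we have $\|u_{S^c}\|_r^r\le(2\tau)^{r-2}K^2/n=o(1)$, so $\|t\|_r=O(1)$.

Apply $(\ast)$ with $\varepsilon=\gamma\delta/5$ and a suitable $B$. The tester run on $v$ queries $S$ with probability at least $1/3$, and every $j\in S$ has $|v_j|>\tau$. So the players answer "spike" with probability at least $0.33-o(1)$.

A constant number of repetitions solves Gap-$\ell_\infty$ with $O(q\log n)$ bits, where $q$ is the number of queries. Therefore $q\log n=\Omega(n/K^2)=\Omega(n^{1-2/p})$. ∎

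### 7.2 The case p = 2

Here we use many spikes, of a randomly chosen height. Let $K$ be a uniformly random power of two in $[n^{1/8},n^{1/4}]$. There are at least $(\log n)/10$ choices. Given $K$, let $z$ have independent entries, equal to each of $\pm K$ with probability $1/(2K^2)$ and to $0$ otherwise. Thus $\mathbb E z_i^2=1$ and $\mathbb E z_i^4=K^2$.

Split $\Pi=N+F$, where $N$ keeps the entries of absolute value greater than $1/K$. Put $\theta=\delta/20$ and define
$$v=[\theta\Pi z],\qquad t=v-\theta Nz,\qquad S=\operatorname{supp}(Nz).$$

**The input $t$ is light.** Given $K$, each $(Fz)_j$ is a sum of independent centred terms that are bounded by 1 and have total variance at most 1. By Bernstein's inequality, $Fz$ is light. Hence so is $t=\theta Fz+(v-\theta\Pi z)$.

**The input $t$ is far from $L$.** Condition on $K$. We have $\mathbb E|Nz|_2^2=\sum_{i,j}N_{ji}^2\le n$, so $\|Nz\|_2\le10$ with probability at least $0.99$. Also,
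$$\mathbb E\langle z,Nz\rangle=\operatorname{tr}N\ge\gamma n-n/K,\qquad\operatorname{Var}\langle z,Nz\rangle\le(K^2+2)n=o(n^2).$$
The variable $|z|_2^2$ has mean $n$ and variance at most $K^2n$. So with probability $1-o(1)$ we have $\langle z,Nz\rangle\ge\gamma n/2$ and $\|z\|_2\le2$. These imply $\|Nz\|_2\ge\gamma/4$.

Together with (6), this shows that the hypotheses of $(\ast)$ hold with probability at least $0.97$, for $\varepsilon=\gamma\delta/80$ and a suitable $B$. We can therefore fix the tester's coins so that, on the random input $t$, it queries $S$ with probability at least $0.3$.

**Each coordinate is unlikely to lie in $S$.** If $j\in S$, then some $i$ has $z_i\ne0$ and $|\Pi_{ji}|>1/K$. For $x>0$, the sum of $K^{-2}$ over powers of two $K>1/x$ is at most $\frac43x^2$. Averaging over $K$ gives
$$\Pr[j\in S]\le\mathbb E_K\Big[K^{-2}\,\#\{i:|\Pi_{ji}|>1/K\}\Big]\le\frac{10}{\log n}\cdot\frac43\sum_i\Pi_{ji}^2\le\frac{14}{\log n}.$$

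For a non-adaptive tester, this gives $14q/\log n\ge0.3$, so $q=\Omega(\log n)$.

For an adaptive tester, choose an integer $\tau=O(\log\log n)$ such that $\Pr[|t_j|>\tau]\le1/\log n$ for every $j$. Let $\mathcal Q$ be the set of coordinates that the tester can query when all earlier answers are integers in $[-\tau,\tau]$. Then $|\mathcal Q|\le(2\tau+1)^q$.

Outside $S$, the entries $t_j=v_j$ are integers. So if no $j\in\mathcal Q$ lies in $S$ or has $|t_j|>\tau$, the run stays inside $\mathcal Q$ and never queries $S$. By a union bound,
$$0.3\le(2\tau+1)^q\cdot\frac{15}{\log n}.$$
Hence $q=\Omega(\log\log n/\log\log\log n)$. ∎

## 8. What remains open

The existence of constant-query testable good lattices is now settled for all $(p,r)$ except $p\ge2$ with $r=\infty$. In that case our hard inputs have amplitude $O(\log n)$, so constant amplitude is not covered. For $p=2$, a quantitative gap remains between Theorems 3 and 4. Finally, Theorem 4 uses the requirement, taken from [CCGG], that the tester accept every lattice point. It does not address testers that need only accept lattice points with $\|v\|_r\le B$.
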